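\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,mathtools,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coker}{coker}
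\newcommand{\shHom}{\mathcal{H}om}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dR}{\mathrm{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\tilX}{\widetilde X}

\title{Odd Kn\"orrer periodicity in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crossley's odd Kn\"orrer periodicity identifies matrix factorizations of a rank
one quadratic potential with sheaves on a branched double cover. We extend it to
quadratic potentials of any rank and corank, over a base with any grading. The
double cover is replaced by a twisted orbifold of the same dimension, and the
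equivalence by a semi-orthogonal decomposition whose other components come from
smooth stacks of smaller dimension. We obtain an equivalence when the
discriminant has normal crossings, and prove that apart from one case in corank
two this is the exact range. We also disprove and correct Crossley's conjecture
on diagonal quadric families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Adding a non-degenerate quadratic form of even rank to a superpotential does not
change its category of matrix factorizations \cite{Kn}. Crossley \cite{Cr}
recently found a counterpart in rank one, where the form may degenerate. Take a
line bundle $L$ on a smooth variety $X$ and a section $f$ of $L^2$, and give the
fiber coordinate $q$ on $L^{-1}$ cohomological degree one. Then
\begin{equation}\label{eq:cr}
    \MF(\Tot L^{-1}[1],fq^2)\simeq D^b(\tilX),\qquad \tilX=\{y^2=f\}.
\end{equation}
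The full statement \cite[Theorem 3.5]{Cr} allows a superpotential and an
$R$-charge on $X$, assuming that this grading is even and that $\tilX$ is smooth.

In this paper we replace $fq^2$ by a quadratic form $Q$ on a vector bundle $V$
of any rank $n$. There is still a double cover $\tilX$, branched over the
discriminant $\Delta=\{\det Q=0\}$, but it is singular wherever $Q$ has corank
two or more. Koszul duality describes the matrix factorizations by a sheaf of
Clifford algebras. The problem is to find a space which can take the place of
$\tilX$.

Our approach is to remove the degeneracy of $Q$ by weighted blow-ups, enlarging
$V$ along each exceptional divisor. We prove a blow-up formula for the effect of
one such step on the category. The equivalence \eqref{eq:cr} is the case in which
that formula has no correction terms.

\subsection{Statements}

Call $Q$ \emph{regular} if its critical locus on $\Tot V$ is the zero section, as
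a set. Equivalently, $\{Q=0\}\subset\P(V)$ is a smooth divisor. In rank one this
says that $\tilX$ is smooth. In general it allows any corank, and $Q$ need not be
transverse to the corank stratification. By an \emph{orbifold} we mean a smooth
separated Deligne--Mumford stack with generically trivial stabilizers.

\begin{introtheorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $Q$ be a regular quadratic form of rank $n$ over a smooth variety $X$. There
is a canonical orbifold $\cY$ with a Brauer class $\alpha$, proper and birational
over $\tilX$ for odd $n$ and over $X$ for even $n$, and a semi-orthogonal
decomposition
\[
    D^b(\cY,\alpha)=\bigl\langle D^b(Z_1,\alpha_1),\dots,D^b(Z_k,\alpha_k),\;
    \MF(\Tot V[1],Q)\bigr\rangle .
\]
The $Z_j$ are smooth Deligne--Mumford stacks of dimension at most $\dim X-2$,
lying over the locus of corank at least two, and the $\alpha_j$ are Brauer
classes.
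\end{introtheorem}

For $n=1$ we have $k=0$, $\cY=\tilX$ and $\alpha=0$, which is \eqref{eq:cr}. The
full theorem allows any Landau--Ginzburg model $(X,w)$ as the base, including
oddly-graded ones. It also gives a decomposition for arbitrary $Q$, if derived
fibers are admitted on the geometric side (Corollary \ref{cor:any}).

One would like to have an equivalence in place of a decomposition. The next two
results say exactly when this is possible.

\begin{introtheorem}[Theorem \ref{thm:nc}]\label{thm:B}
Suppose that $Q$ is an orthogonal sum of rank one forms, or that $Q$ is regular
and $\Delta$ has normal crossings. Then $\MF(\Tot V[1],Q)$ is equivalent to a
twisted derived category of a root stack over $X$ if $n$ is even, and of an
\'etale double cover of that root stack if $n$ is odd.
\end{introtheorem}

This too holds over any $(X,w)$. In rank one it removes both hypotheses from
\cite[Theorem 3.5]{Cr}. It was already remarked in \cite{Cr} that smoothness of
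$\tilX$ is inessential, and that an oddly-graded base calls for non-commutative
algebras. We find that a Brauer class on a commutative stack is enough.

\begin{introtheorem}[Theorem \ref{thm:sharp}]\label{thm:C}
Regularity is necessary for any embedding as in Theorem \ref{thm:A}. For regular
$Q$, the category $\MF(\Tot V[1],Q)$ is equivalent, \'etale locally near $x\in X$
and linearly over $X$, to a twisted derived category of an orbifold projective
over $X$ if and only if
\begin{enumerate}
    \item $\Delta$ has normal crossings at $x$, or
    \item $n$ is odd and $Q$ has corank two at $x$.
\end{enumerate}
\end{introtheorem}

\subsection{Beyond corank two}

The passage from quadratic potentials to Clifford modules is well known
\cite{BEH}, \cite{K1}, \cite{Pre}, \cite{Te}, and we claim no novelty for it.
Geometric descriptions are usually stated for the even Clifford algebra. For us
this means working over a $\Z_2$-gerbe, which exchanges the roles of even and odd
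rank. In corank at most one, Kuznetsov \cite[\S\S3.5--3.6]{K1} obtains a twisted
double cover or root stack; see also \cite{ABB}. In corank two, small resolutions
are used in \cite{Ad}, \cite{ASS}, \cite{K2}, \cite{Xie} and \cite{CO}. In higher
corank, Shah \cite{Sh} embeds the Clifford category into the derived categories
of orthogonal Grassmannian fibrations, which have larger dimension than the base.
To our knowledge, Theorem \ref{thm:A} is the first result giving a model of the
same dimension for every regular form.

The closest precedent is due to \v Spenko and Van den Bergh \cite{SVdB}. They
embed non-commutative crepant resolutions of reductive quotient singularities
into Kirwan resolutions, with twisted Deligne--Mumford stacks as the complement.
This is the relevant setting for the universal quadratic form, since
$\Sym^2\C^n$ is a quotient by $\mathrm O(n)$. A regular form is in general not a
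smooth pullback of the universal one, so we use the weighted principalization of
\cite{ATW} in place of Kirwan's procedure. The main observation is that
regularity survives every step of that algorithm.

Our blow-up formula is modelled on Orlov's \cite{Or} and its weighted version
\cite{Li}. The geometric side has two further precedents. Borisov and Wang
\cite{BW} blow up corank strata to study stringy Euler characteristics of
Clifford varieties, and De Deyn \cite{DD} makes general orders Azumaya by stacky
blow-ups. Theorem \ref{thm:A} supports the expectation that crepant categorical
resolutions are minimal, but we do not prove that the category embeds into every
twisted resolution.

\subsection{Applications}

A conjecture in \cite[\S4.3]{Cr} compares two orbifold models for the diagonal
family $\sum a_ix_i^2$. We show that it fails for all $n\ge3$, and that it becomes
true after a Brauer twist (\S\ref{sec:diag}). We also embed the Clifford
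component of any smooth complete intersection of $k$ quadrics into a twisted
orbifold of dimension $k-1$ (\S\ref{sec:int}).

\subsection*{Outline}
We set up Clifford factorizations in \S\ref{sec:cliff}, prove the three theorems
in \S\ref{sec:main}, and give examples in \S\ref{sec:ex}. All stacks are of
finite type over $\C$, with affine diagonal.

\section{Clifford factorizations}\label{sec:cliff}

\subsection{Definitions}

As in \cite{Cr}, an \emph{LG-model} $(X,w)$ is a smooth stack with a
$\C^*_R$-action and a function $w$ of weight 2. All sheaves and maps are
equivariant, so they live on $[X/\C^*_R]$. We write $\chi$ for the line bundle
given by the generating character, so that $w\in\Gamma(\chi^2)$. Local statements
refer to \emph{charts}, meaning affine schemes with a smooth map to $[X/\C^*_R]$.
The model is \emph{evenly-graded} if $-1\in\C^*_R$ acts trivially. In that case
every sheaf has a natural $\O$-linear involution $\epsilon$, compatible with
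tensor products and equal to $-1$ on $\chi$.

Let $V$ be a vector bundle of rank $n$ with a quadratic form
$Q\in\Gamma(\Sym^2V^\vee)$, and let $b$ be the bilinear form with $b(v,v)=Q(v)$.
The Clifford algebra $\Cl=\Cl(V,Q)$ has relations $v^2=Q(v)$. We identify it with
$\bigwedge V$ as a sheaf by antisymmetrization. Put
\[
    A=\Sym(V^\vee\otimes\chi^{-1}),\qquad \Tot V[1]=\Spec_XA .
\]
Given a local basis $v_i$ of $V$ with dual fiber coordinates $q_i$, the element
$\bq=\sum q_iv_i\in A\otimes\Cl$ has weight 1 and satisfies $\bq^2=Q$.

\begin{definition}
A \emph{Clifford factorization} is a quasi-coherent left $\Cl$-module $M$ with an
$\O$-linear map $d:M\to M\otimes\chi$ such that $d^2=w$ and $dv=-vd$ for
$v\in V$. A morphism of degree $i$ is an $\O$-linear map $g:M\to M'\otimes\chi^i$
with $gv=(-1)^ivg$, and its differential is $dg-(-1)^igd$.

We write $\sC(X,Q,w)$ for the idempotent-completed absolute derived category of
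coherent Clifford factorizations. That is, we take their homotopy category,
divide by the thick subcategory generated by totalizations of bounded exact
sequences, and split idempotents.
\end{definition}

The shift twists by $\chi$ and negates both $d$ and the action of $V$. For $V=0$
we get the usual category $\MF(X,w)$. The definition also makes sense when $X$ is
singular.

A Clifford factorization is the same thing as a module over
\[
    \Cl^w=\Cl(V\oplus\chi^{-1},Q\perp w).
\]
Call it \emph{induced} if it has the form
$\Cl^w\otimes_\Cl M=M\oplus(M\otimes\chi^{-1})$. The following lemma lets us work
with ordinary derived categories.

\begin{lemma}\label{lem:quot}
The category $\sC(X,Q,w)$ is the idempotent completion of the quotient of
$D^b(\Cl^w)$ by the thick subcategory generated by induced modules.
\end{lemma}

\begin{proof}
Coherent $\Cl^w$-modules form a Frobenius category with the $\Cl$-split exact
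structure. Its projectives are the summands of induced modules, and its stable
category is the homotopy category of factorizations. By \cite{KV}, totalization
identifies the stable category with the quotient of the bounded derived category
of this exact category by the complexes of projectives. Now divide both sides by
the bounded exact sequences.
\end{proof}

\subsection{Koszul duality}

We need this standard result with arbitrary gradings, so we include a proof. Like
the proof of \cite[Theorem 3.5]{Cr}, it consists of checking a unit and a counit.

\begin{proposition}\label{prop:koszul}
For any $Q$, the functor $F(M)=(A\otimes M,\,d+\bq)$ is an equivalence
\[
    \sC(X,Q,w)\simeq\MF(\Tot V[1],w+Q).
\]
\end{proposition}

\begin{proof}
On both sides, consider the coderived category of quasi-coherent objects. This is
the homotopy category modulo the localizing subcategory generated by
totalizations of short exact sequences. In a locally noetherian setting, the
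absolute derived category of coherent objects embeds in it as a set of compact
generators \cite[\S9]{Po}. So it is enough to show that $F$ is an equivalence of
coderived categories.

For a factorization $N$ of $w+Q$, let $G(N)=\shHom_\O(\Cl,N)$ with
\[
    (v\phi)(c)=\phi(cv),\qquad
    (D\phi)(c)=(-1)^{|c|}\Bigl(d\phi(c)-\sum q_i\,\phi(v_ic)\Bigr),
\]
where $|c|$ is the Clifford parity. Then $Dv=-vD$ and $D^2=(w+Q)-\bq^2=w$. Both
$F$ and $G$ are exact and preserve direct sums. There are natural closed maps
\[
    M\to GF(M),\quad m\mapsto(c\mapsto1\otimes cm),\qquad
    FG(N)\to N,\quad a\otimes\phi\mapsto a\phi(1).
\]

The object $GF(M)$ is the direct sum totalization of a complex
$G^0\to G^1\to\cdots$ of Clifford factorizations, where
$G^j=\bigoplus_p\bigwedge^pV^\vee\otimes A_j\otimes M$. Filter this complex by
$p+j$. The filtration is finite on each $G^j$, and the associated graded is the
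Koszul complex of $V^\vee$ tensored with $M$, whose only cohomology is $M$ at
$p=j=0$. Hence $0\to M\to G^0\to G^1\to\cdots$ is exact. It is the union of its
bounded exact truncations, so its totalization vanishes in the coderived
category.

The cone of $FG(N)\to N$ is $E=\bigoplus_{p=-1}^nE_p$, where up to shift
$E_{-1}=N$ and $E_p=A\otimes\bigwedge^pV^\vee\otimes N$ for $p\ge0$. Its
differential is $\partial$ plus terms which do not lower $p$. Here
$\partial:E_p\to E_{p-1}$ is, up to signs, the differential of the Koszul
resolution of $N$ built from the elements $q_i\otimes1-1\otimes q_i$. In
particular $(E,\partial)$ is exact. If $E_t$ is the top term then $\partial$ is
injective on it, so $E_t\oplus dE_t$ is a contractible subfactorization. The
quotient has the same shape and is shorter. By induction $E$ is acyclic.
\end{proof}

\subsection{Commutative models}

For a sheaf of algebras $\cA$, let $\MF(X,\cA,w)$ be the category of
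factorizations which are $\cA$-modules with $\cA$-linear differential. When $\cA$
is Azumaya we call this a \emph{twisted} category of matrix factorizations.

If $Q$ is non-degenerate and $n$ is even, then $\Cl$ is Azumaya. If $Q$ is
non-degenerate and $n$ is odd, then $\Cl$ is Azumaya over its center
$\O\oplus\det V$, which is the algebra of functions on the \'etale double cover
$\tilX$. In either case multiplication trivializes the square of
$\delta=\det V\subset\Cl$.

\begin{lemma}\label{lem:models}
\leavevmode
\begin{enumerate}[label=(\roman*)]
    \item If $X$ is evenly-graded and $\epsilon$ acts on $V$ by a scalar, then
    $\sC(X,Q,w)\simeq\MF(X,\Cl,w)$.
    \item If $Q$ is non-degenerate and $n$ is even, then
    $\sC(X,Q,w)\simeq\MF(X^\delta,\Cl,w)$. Here $X^\delta$ is the model with the
    same quotient stack $[X/\C^*_R]$, but with $\chi$ replaced by
    $\chi\otimes\delta$.
    \item Let $\Z_2\subset\C^*_R$ act on $X$. Then
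    $\sC(X,Q,w)\simeq\sC([X/\Z_2],Q\perp\langle-1\rangle,w)$, for a bundle of rank
    $n+1$ described below.
\end{enumerate}
In particular, for non-degenerate $Q$ and any grading, $\sC(X,Q,w)$ is a twisted
category of matrix factorizations on a stack of the same dimension as $X$.
\end{lemma}

\begin{proof}
(i) Let $v$ act by $v\epsilon$ if $V$ is even, and by $\sqrt{-1}\,v\epsilon$ if
$V$ is odd. These operators satisfy the Clifford relations, and they commute with
$d$ and with morphisms of all degrees.

(ii) Choose locally $\omega\in\delta$ with $\omega^2=1$. It is unique up to sign,
anticommutes with $V$, and commutes with $d$. Replace $d$ by $\omega d$, and a
morphism $g$ of degree $i$ by $\omega^ig$. These maps are $\Cl$-linear, and they
are globally defined once $\chi$ is replaced by $\chi\otimes\delta$.

(iii) This is the device of \cite[\S2.3]{Cr}. The quotient of $[X/\Z_2]$ by
$\C^*_R$ is $[X/\C^*_R]\times B\Z_2$, with generating line bundle
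$\chi\otimes\mathrm{sgn}$. Take the bundle $(V\oplus\O e)\otimes\mathrm{sgn}$ with
$e^2=-1$. Its Clifford factorizations are the $\Z_2$-graded modules over
$\Cl(V\oplus\O e\oplus\chi^{-1})$. Since $e$ is an odd unit, these are equivalent
to modules over the even part, which is isomorphic to $\Cl^w$ via $v\mapsto ve$
and $d\mapsto de$. Induced modules correspond, so Lemma \ref{lem:quot} applies.

For the last statement use (ii), preceded by (iii) if $n$ is odd.
\end{proof}

With trivial $R$-charge and $w=0$, Proposition \ref{prop:koszul} and (i) give
\begin{equation}\label{eq:plain}
    \MF(\Tot V[1],Q)\simeq D^b(X,\Cl).
\end{equation}

\subsection{Regular forms}

Let $x$ be a closed point of a chart, at which $Q$ has corank $c$. Near $x$ there
is an orthogonal splitting
\begin{equation}\label{eq:split}
    V=V_0\perp K,
\end{equation}
with $V_0$ non-degenerate, $K$ of rank $c$, and $Q|_K$ vanishing at $x$. \'Etale
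locally $V_0$ has an orthonormal basis. Then $\Cl$-modules are equivalent to
$\Cl(K)$-modules if $n-c$ is even, and to $\Z_2$-graded $\Cl(K)$-modules if $n-c$
is odd.

Consider the quadratic map
\[
    \kappa_x:K_x\to T_x^\vee,\qquad k\mapsto d(Q(k))_x .
\]
Its zeros are the critical points of $Q$ over $x$. So $Q$ is \emph{regular at}
$x$ exactly when $\kappa_x$ vanishes only at the origin. This is an open
condition on $x$.

\begin{lemma}\label{lem:gldim}
The form $Q$ is regular at $x$ if and only if $\Cl_x$ has finite global
dimension.
\end{lemma}

\begin{proof}
Neither \'etale localization nor a crossed product with $\Z_2$ changes the global
dimension, so we may assume $V=K$. Then $\Cl_x$ is local, and the question is
whether $\Ext^*_\Cl(\C,\C)$ is finite-dimensional. Under \eqref{eq:plain} the
module $\C$ goes to the structure sheaf of the fiber $K_x$. Write
$Q=\sum x_iQ_i$ in coordinates centered at $x$, and resolve this sheaf by the
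corresponding Koszul factorization. Up to signs, its endomorphisms are computed
by the Koszul complex on the quadrics $Q_i|_x\in\C[q_1,\dots,q_c]$. These are the
components of $\kappa_x$, and the cohomology is finite-dimensional exactly when
their only common zero is the origin.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $Q$ be regular.
\begin{enumerate}[label=(\roman*)]
    \item The locus of corank at least $c$ has codimension at least $c$.
    \item The divisor $\Delta$ is smooth at points of corank one, and has normal
    crossings away from a subset of codimension three in $X$.
    \item If $\Delta$ has normal crossings at $x$, then \'etale locally
    $Q|_K=\sum_{i=1}^ca_iq_i^2$, where the $a_i$ define the branches of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a general point of a component of this locus, $Q|_K$ vanishes along the
component. So $\kappa_x$ takes values in the conormal space, and fewer than $c$
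quadrics in at least $c$ variables have a non-trivial common zero.

(ii) The first claim is the definition of regularity. At a general point of a
codimension two component of the corank two locus, $\kappa_x$ is a pencil of
binary quadrics without base points. Hence it is equivalent to $(q_1^2,q_2^2)$.
So $\det Q$ is singular along the component with non-degenerate transverse
Hessian, and the Morse lemma applies.

(iii) Work over the strict henselization $O$, with $V=K$, and let
$\det Q=a_1\cdots a_k$. By (ii) the adjugate matrix of $Q$ vanishes on the
singular locus of $\Delta$, whose ideal is generated by the products
$\prod_{j\ne i}a_j$. Therefore $Q^{-1}=\sum B_i/a_i$ for matrices $B_i$ over $O$.
Comparing poles in $1=\sum QB_i/a_i$ shows that each $QB_i/a_i$ has entries in
$O$. Its image in $N=\coker(Q:K\to K^\vee)$ is killed by $a_i$. Thus $N$ is the
sum of the submodules $N_i=\{\nu:a_i\nu=0\}$.

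The module $N$ is Cohen--Macaulay with associated primes $(a_i)$, so this sum is
direct. Each $N_i$ is then maximal Cohen--Macaulay of rank one over the regular
ring $O/a_i$, hence free. It follows that $k=c$, and that $K$ and $K^\vee$ have
bases $v_i$ and $\xi_i$ with $b(v_i,-)=a_i\xi_i$. Symmetry gives
$a_i\xi_i(v_j)=a_j\xi_j(v_i)$, so $a_j$ divides $\xi_i(v_j)$ for $i\ne j$. The
matrix $(\xi_i(v_j))$ is invertible, so its diagonal entries are units. Hence
$b(v_1,v_1)$ divides every $b(v_1,v_j)$, and $v_1$ splits off orthogonally. The
complement is again regular with normal crossings discriminant, and we conclude
by induction.
\end{proof}

\section{Main theorem}\label{sec:main}

The idea is visible in rank one. On the root stack of $f$ we have $f=y^2$, so the
form becomes non-degenerate if we adjoin $v/y$ to the bundle, where $v$ is a
local generator. In higher rank we blow up so that $Q|_K$ becomes divisible by a
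square $s^{2m}$, and adjoin $s^{-m}K$. The new form may still be degenerate. We
have to show that it is still regular, compute the change in the category, and
make the process stop.

\subsection{Technicalities}\label{sec:tech}

Let $Q$ be regular, with maximal corank $c\ge1$. Let $I$ be the ideal of minors
of $Q$ of size $n-c+1$. Near a point of corank $c$, it is generated by the entries
of $Q|_K$.

A \emph{weighted center} is a filtration $\O=I_0\supset I_1\supset\cdots$ of the
following kind. It is trivial away from a smooth substack $C$. \'Etale locally
along $C$, there are coordinates $x_1,\dots,x_r$ cutting out $C$, with fixed
weights $e_1,\dots,e_r>0$, such that $I_j$ is generated by the monomials of
weight at least $j$. Put $I_j=\O$ for $j<0$, and form the extended Rees algebra
\[
    \cR=\bigoplus_{j\in\Z}I_js^{-j},\qquad\text{locally}\quad
    \cR=\O[s,x_1',\dots,x_r']/(x_i-s^{e_i}x_i').
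\]
It is graded by $\deg s=-1$ and $\deg x_i'=e_i$; this grading is separate from
the $R$-charge. The stack $B=\Spec\cR$ is smooth. The \emph{weighted blow-up} is
the proper morphism
\[
    \pi:X'=[B_+/\C^*]\to X,\qquad B_+=B\setminus\{x'=0\}.
\]
Its exceptional divisor $i:E=\{s=0\}\hookrightarrow X'$ has $\O(-E)=\O(1)$, and
$p:E\to C$ is a bundle of weighted projective stacks. We pull back $\chi$ and $w$
to $X'$ and to $C$.

Call the center \emph{adapted} if, for a given integer $m\ge1$,
\begin{equation}\label{eq:adapted}
    I\subset I_{2m}\qquad\text{and}\qquad e_i\le2m\ \text{ for all }i.
\end{equation}
Then $Q|_C$ has constant corank $c$. So it induces a non-degenerate form $\bar Q$
on the quotient $\bar V$ of $V|_C$ by its radical. Define
\[
    V'=\{v\in s^{-m}\cR\otimes V:\ b(v,V)\subset\cR\}.
\]
In a splitting \eqref{eq:split} at a point of $C$, we have
$V'=(\cR\otimes V_0)\perp K'$ with $K'=s^{-m}\cR\otimes K$. Thus $V'$ is a graded
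vector bundle on $B$, and $Q$ extends to a form $Q'$ on it by \eqref{eq:adapted}.
We use the same names for the resulting bundle and form on $X'$. The corank of
$Q'$ at a point is at most the corank of $Q$ at its image, and the ideal of
minors of size $n-c+1$ is now $s^{-2m}I$. Finally, put
\[
    \sigma=\sum e_i,\qquad \ell=\sigma-cm .
\]

\begin{lemma}\label{lem:persist}
For an adapted center, $Q'$ is regular on all of $B$, and $\ell\ge cm$.
\end{lemma}

\begin{proof}
Regularity is clear where $s\ne0$. The non-regular locus is closed and
$\C^*$-invariant, and every orbit in $\{s=0\}$ has a point of
$\{s=x'=0\}\cong C$ in its closure. So it suffices to check regularity at such a
point, lying over $x\in C$.

For a section $k$ of $K$, write $Q(k)=\sum g_ax^a$ as a sum over monomials of
weight at least $2m$. By \eqref{eq:adapted}, the linear monomials which occur are
the $x_i$ with $e_i=2m$. If $g_i$ are their coefficients, then
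\[
    \kappa_x(k)=\sum_{e_i=2m}g_i(x)\,dx_i,\qquad
    d\bigl(Q'(s^{-m}k)\bigr)=\sum_{e_i=2m}g_i(x)\,dx_i' .
\]
The first expression vanishes only for $k(x)=0$, and hence so does the second.
This also shows that at least $c$ of the weights equal $2m$, so $\sigma\ge2cm$.
\end{proof}

\subsection{The blow-up formula}

\begin{proposition}\label{prop:blowup}
For an adapted center there is a semi-orthogonal decomposition
\[
    \sC(X',Q',w)=\bigl\langle
    \underbrace{\sC(C,\bar Q,w),\dots,\sC(C,\bar Q,w)}_{\ell-1},\;
    \sC(X,Q,w)\bigr\rangle .
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the graded Clifford algebra of $V'$ over $\cR$. Write $\Cl'$ for
the corresponding sheaf on $X'$, write $\Cl'_E$ for its restriction to $E$, and
put $\overline\Cl=\Cl(\bar V,\bar Q)$. We first prove the decomposition for
$D^b(\Cl')$, and then put the differential back.

\emph{Step 1: pushforwards.} Locally $\Lambda$ is free over $\cR$, on generators
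of degrees $0,m,\dots,cm$. From the description of $V'$ we read off
\[
    \Lambda_j=s^{-j}\Cl\ \ (j\le0),\qquad
    (\Lambda/s)_0=\overline\Cl,\qquad (\Lambda/s)_j=0\ \ (j<0).
\]
The sequence $x'$ is regular on $\cR$ and on $\cR/s$, with quotients $\O_C[s]$ and
$\O_C$. So the local cohomology of these rings along $\{x'=0\}$ lies in degrees
at most $-\sigma$. That of $\Lambda$ and $\Lambda/s$ therefore lies in degrees at
most $cm-\sigma=-\ell$. Hence
\begin{equation}\label{eq:push}
    \dR\pi_*\Cl'=\Cl,\qquad \dR p_*\Cl'_E=\overline\Cl,\qquad
    \dR p_*\Cl'_E(j)=0\ \ (-\ell<j<0).
\end{equation}

\emph{Step 2: semi-orthogonality.} For $1-\ell\le j\le-1$, consider the functors
\[
    \Phi(M)=\Cl'\otimes^{\mathrm L}_{\pi^*\Cl}\mathrm L\pi^*M,\qquad
    \Psi_j(N)=i_*\bigl(\Cl'_E(j)\otimes^{\mathrm L}_{p^*\overline\Cl}p^*N\bigr).
\]
They preserve bounded coherent complexes by Lemma \ref{lem:gldim}. So do their
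right adjoints, which are
\[
    \Phi^!=\dR\pi_*,\qquad \Psi_j^!=\dR p_*\bigl(i^!(-)(-j)\bigr),
    \qquad\text{where } i^!=\mathrm Li^*(-)(-1)[-1].
\]
By \eqref{eq:push} and the projection formula, the unit
$\mathrm{id}\to\Phi^!\Phi$ is an isomorphism and $\Phi^!\Psi_j=0$. There is a
triangle $H\to i^!i_*H\to H(-1)[-1]$ for any complex $H$ on $E$. So
$\Psi_j^!\Psi_k(N)$ is an extension of the complexes obtained by tensoring $N$
with $\dR p_*\Cl'_E(k-j)$ and $\dR p_*\Cl'_E(k-j-1)[-1]$. By \eqref{eq:push}
again, the unit is an isomorphism for $k=j$, and $\Psi_j^!\Psi_k=0$ for $k<j$.
Thus $\Psi_{1-\ell},\dots,\Psi_{-1},\Phi$ is a semi-orthogonal sequence of fully
faithful functors with right adjoints.

\emph{Step 3: generation.} Suppose that $M\in D^b(\Cl')$ is killed by all these
adjoints. We must show $M=0$. By flat base change we may replace $X$ by the
spectrum of the local ring at a closed point $x$ of a chart, and we may assume
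$x\in C$. Our hypothesis says that $\RG(M)=0$, and that $\RG(\mathrm Li^*M(j))=0$
for $0\le j\le\ell-2$. The triangles $M(j+1)\to M(j)\to i_*\mathrm Li^*M(j)$ give
\begin{equation}\label{eq:window}
    \RG(M(j))=0\qquad(0\le j<\ell).
\end{equation}

We extend this range using the subalgebra $\Lambda_K=\Cl(K')$. It is graded local
with residue field $\C$. Let $P_\bullet$ be the minimal graded free resolution of
the module
\[
    T=\Lambda_K/(x',K')=\O_C[s].
\]
It is finite, by Lemmas \ref{lem:persist} and \ref{lem:gldim}, and
$P_0=\Lambda_K$. We claim that the other terms are generated in degrees between
$1$ and $\ell$.

Let $z$ consist of $s$ and of lifts of regular parameters on $C$. This sequence
is regular on both $\Lambda_K$ and $T$. So $P_\bullet/z$ is the minimal resolution
of $\C$ over the connected graded algebra $\Gamma=\Lambda_K/z$, which gives the
lower bound. The algebra $\Gamma$ is a Clifford algebra over $\C[x']$. Taking the
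coefficient of $\det K'$ in a product gives a pairing on $\Gamma$, which is
perfect because it is perfect modulo $x'$. Thus
$\Gamma\cong\Hom_{\C[x']}(\Gamma,\C[x'])(-cm)$, and
\[
    \RHom_\Gamma(\C,\Gamma)=\RHom_{\C[x']}(\C,\C[x'])(-cm)=\C(\ell)[-r].
\]
Up to shift, the dual of $P_\bullet/z$ is therefore the minimal resolution of the
right module $\C(\ell)$. Its generators have degree at least $-\ell$, which gives
the upper bound.

Since $T$ vanishes on $B_+$, the complex $P_\bullet$ is exact there. Apply
$\RHom(-,M(j))$ to it. We find that $\RG(M(j))=0$ whenever $\RG(M(j+a))=0$ for
all $1\le a\le\ell$. So \eqref{eq:window} extends to all $j<\ell$. The Koszul
complex on $x'$ builds $M(j)$ from lower twists, so the vanishing extends to all
$j$. Therefore $\RG(B_+,M)=0$. As $B_+$ is quasi-affine, $M=0$.

\emph{Step 4: the differential.} Define $\Phi$, $\Psi_j$ and their adjoints by
the same formulas, with $\Cl^w$, $\Cl'^{\,w}$ and $\overline\Cl{}^{\,w}$ in place
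of $\Cl$, $\Cl'$ and $\overline\Cl$. We have $\Cl'^{\,w}=\Cl'\otimes_\Cl\Cl^w$,
and similarly on $E$. So all these functors commute with forgetting $d$, and also
with induction. Forgetting $d$ is conservative, so Steps 2 and 3 give the same
decomposition of $D^b(\Cl'^{\,w})$. Because they commute with induction, the
functors and their adjunctions descend to the quotients in Lemma \ref{lem:quot}.
The unit isomorphisms, the vanishing relations and generation descend with them,
and persist after idempotent completion.
\end{proof}

\subsection{Statement and proof}

We use the following theorem of Abramovich, Temkin and W\l odarczyk
\cite[Theorems 6.1.1 and 6.2.1]{ATW}. Let $I\ne\O$ be a nowhere zero ideal on a
smooth Deligne--Mumford stack. There is an invariant
$\operatorname{maxinv}(I)=(a_1,\dots,a_r)$, consisting of rational numbers
$a_i\ge1$, which takes values in a well-ordered set depending only on the
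dimension. There is also a center $(x_1^{a_1},\dots,x_r^{a_r})$, functorial for
smooth surjections, with the following property. Let $N$ be any positive integer
such that all the $e_i=N/a_i$ are integers, and give $x_i$ the weight $e_i$. Then
$I\subset I_N$, and on the weighted blow-up the ideal $s^{-N}I$ is trivial or has
smaller invariant. The freedom to rescale the weights is part of
\cite[Theorem 6.2.1]{ATW}, and we need it to make $N$ even.

\begin{theorem}\label{thm:main}
Let $(X,w)$ be any LG-model, and let $Q$ be a regular quadratic form on $V$.
There is a canonical sequence of weighted blow-ups $Y=X_t\to\dots\to X_0=X$, with
smooth centers $C_i\subset X_i$ lying over $\Delta$, with the following
properties. The stack $Y$ carries a non-degenerate form $Q_Y$ extending
$Q|_{X\setminus\Delta}$, each $C_i$ carries a non-degenerate form $\bar Q_i$, and
\[
    \sC(Y,Q_Y,w)=\bigl\langle\mathscr B_{t-1},\dots,\mathscr B_0,\;
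    \MF(\Tot V[1],w+Q)\bigr\rangle,
\]
where $\mathscr B_i$ has a semi-orthogonal decomposition into $\ell_i-1$ copies of
$\sC(C_i,\bar Q_i,w)$. If $\ell_i>1$, then $C_i$ has codimension at least two and
lies over the locus of corank at least two.

The categories $\sC(Y,Q_Y,w)$ and $\sC(C_i,\bar Q_i,w)$ are twisted categories of
matrix factorizations, as described in Lemma \ref{lem:models}.
\end{theorem}

\begin{proof}
If $Q$ is degenerate somewhere, take the ideal $I$ of \S\ref{sec:tech}. It is
nowhere zero by Lemma \ref{lem:reg}(i). Apply the theorem above on an atlas of
$[X/\C^*_R]$, with $N=2m$ the least even integer allowed. The resulting weighted
center descends by functoriality. It is adapted, because $a_i\ge1$.

By Lemma \ref{lem:persist} the form $Q'$ is regular, so we may repeat the step.
The ideal $I$ is replaced by $s^{-2m}I$, and its invariant drops. Termination can
be checked after pulling back to a fixed atlas, where all stages are
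Deligne--Mumford of the same dimension. So after finitely many steps $I$ is
trivial, which means that the maximal corank has dropped. By induction we reach a
non-degenerate form.

The decomposition follows by applying Proposition \ref{prop:blowup} at each step
and then Proposition \ref{prop:koszul}. At a step with $c=1$, the ideal $I$
defines a smooth divisor. Then $r=m=1$ and $e_1=2$, so $\ell=1$. At a step with
$c\ge2$, the center has codimension at least $c$ by Lemma \ref{lem:reg}(i), and
it lies over points of corank at least $c$.
\end{proof}

For Theorem \ref{thm:A}, take trivial $R$-charge and $w=0$, and apply Lemma
\ref{lem:models}(i). The orbifold $\cY$ is $Y$ for even $n$, and is the \'etale
double cover of $Y$ given by the center of its Clifford algebra for odd $n$. The
$Z_j$ are obtained from the $C_i$ in the same way.

\begin{remark}
The projection onto the last component is pushforward to $X$ followed by $F$. Its
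kernel is the Clifford algebra of $Q_Y$ tensored with $A$, with differential
multiplication by $\bq$. In rank one this is Crossley's kernel $(\O,yq)$.
\end{remark}

Since $w$ is arbitrary, we can also dispense with regularity. For any $Q$, let
\[
    X^+=\Tot\bigl(\Sym^2V^\vee\oplus(\Sym^2V\otimes\chi^2)\bigr),\qquad
    w^+=w+\langle\theta,u-Q\rangle,
\]
where $u$ and $\theta$ are the tautological sections of the two summands. The
universal form $u$ is regular.

\begin{corollary}\label{cor:any}
For every quadratic form $Q$, the category $\MF(\Tot V[1],w+Q)$ is the last
component in the decomposition of Theorem \ref{thm:main} for the form $u$ over
$(X^+,w^+)$.
\end{corollary}

\begin{proof}
The total superpotential is
\[
    w^++u(\bq)=w+Q(\bq)+\langle\theta+\bq\otimes\bq,\,u-Q\rangle .
\]
After translating $\theta$ and $u$, this is $w+Q$ plus the hyperbolic form on
$(H\oplus H^\vee)[1]$, where $H=\Sym^2V\otimes\chi$. The Clifford algebra of the
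hyperbolic form is $\mathcal End(\bigwedge H)$, and the parity operator
trivializes $\delta$. So Proposition \ref{prop:koszul} and Lemma
\ref{lem:models}(ii), over the base $\Tot V[1]$, remove this term.
\end{proof}

By functoriality, the blow-ups here are pulled back from $\Tot\Sym^2V^\vee$. The
potential $w^+$ on them is the usual even Kn\"orrer model for their derived fiber
over the section $u=Q$.

\subsection{Equivalences}

\begin{theorem}\label{thm:nc}
Let $(X,w)$ be any LG-model, and assume one of the following.
\begin{enumerate}[label=(\alph*)]
    \item $V=\bigoplus L_i^{-1}$ and $Q=\sum f_iq_i^2$, for arbitrary sections
    $f_i$ of $L_i^2$. Let $Y$ be the fiber product of the root stacks
    $\sqrt{f_i/X}$.
    \item $Q$ is regular and $\Delta$ has normal crossings. Let $Y$ be the root
    stack of order two along the branches of $\Delta$ \cite[Theorem 4.1]{MO}.
\end{enumerate}
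Then $Y$ carries a non-degenerate form $Q_Y$ of rank $n$ such that
\[
    \MF(\Tot V[1],w+Q)\simeq\sC(Y,Q_Y,w).
\]
\end{theorem}

\begin{proof}
In both cases, using Lemma \ref{lem:reg}(iii) for (b), we have locally
\[
    Q=\sum_{i=1}^ka_iq_i^2+Q_0,\qquad
    Y=\bigl[\Spec\O[y_1,\dots,y_k]/(y_i^2-a_i)\,\big/\,\Z_2^k\bigr],
\]
with $Q_0$ non-degenerate. Define $V_Y$ by replacing the basis vector $v_i$ by a
generator $v_i'$, with the same character as $y_i$, such that $v_i=y_iv_i'$ and
$Q_Y(v_i')=1$. In case (a) this is $\bigoplus L_i^{-1}\otimes M_i$, where $M_i$
is the tautological square root of $L_i^2$. In case (b) the local bundles glue,
since away from codimension two they agree with the bundle $V'$ of
\S\ref{sec:tech}.

Locally, $\Cl(V_Y)$ is a $\Z_2^k$-graded algebra. It has a unit in every degree,
namely a product of the $v_i'$, and its degree zero part is $\Cl$. So pushforward
to $X$ is an equivalence between the abelian categories of modules. The same
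holds with $d$ adjoined, and induced modules correspond. Now apply Lemma
\ref{lem:quot} and Proposition \ref{prop:koszul}.
\end{proof}

Lemma \ref{lem:models} did not use smoothness, so it converts this into Theorem
\ref{thm:B}. For $n=1$, the \'etale double cover of $\sqrt{f/X}$ attached to $Q_Y$
is $\tilX$. If $X$ is evenly-graded, part (i) of the lemma then gives
\[
    \MF(\Tot L^{-1}[1],w+fq^2)\simeq\MF(\tilX,w),
\]
which is \cite[Theorem 3.5]{Cr}. If $X$ is oddly-graded, parts (iii) and (ii)
give a twisted category on $[\sqrt{f/X}/\Z_2]^\delta$.

\subsection{Sharpness}

Now let $X$ be a smooth variety with trivial $R$-charge and $w=0$. Say that $Q$
is \emph{geometric at} $x$ if, over an \'etale neighbourhood of $x$, there is a
$\Perf(X)$-linear equivalence of dg-categories
\[
    \MF(\Tot V[1],Q)\simeq D^b(\cY,\cA).
\]
Here $\cA$ is an Azumaya algebra, and $\cY$ is an orbifold whose coarse space is
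projective over the neighbourhood.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
    \item The category $\MF(\Tot V[1],Q)$ embeds fully faithfully into a twisted
    derived category of some orbifold if and only if $Q$ is regular.
    \item The form $Q$ is geometric at $x$ if and only if it is regular at $x$,
    and either $\Delta$ has normal crossings at $x$, or $n$ is odd and the corank
    at $x$ is two.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) One direction is Theorem \ref{thm:A}. Conversely, the $\Ext$ groups between
two objects of $D^b(\cY,\cA)$ vanish in high degrees. Apply this, via
\eqref{eq:plain}, to the sum of the simple $\Cl$-modules at a point $x$. It shows
that $\Cl_x$ has finite global dimension, so $Q$ is regular at $x$ by Lemma
\ref{lem:gldim}.

(ii) The normal crossings case is geometric by Theorem \ref{thm:B}. The corank
two case is known, e.g.\ \cite[\S5]{ASS}. Indeed, the category is then locally
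$\MF([\Tot K[1]/\Z_2],Q|_K)$. This is one phase of a Calabi--Yau GIT problem with
weights $(1,1,-2)$, so by \cite{BFK} it is equivalent to the other phase. By even
Kn\"orrer periodicity \cite{Hi}, that is the derived category of the smooth
variety $\{Q|_K=0\}\subset\P(K)$.

Conversely, suppose that $Q$ is geometric at $x$, with corank $c$. By (i) we may
assume that $Q$ is regular. We may also assume that $c\ge2$, and that $c\ne2$ if
$n$ is odd. We must show that $\Delta$ has normal crossings.

Let $R$ be the strict henselization at $x$, and let $Z\subset\Spec R$ be the
locus of corank $c$. Both categories consist of perfect complexes. So the
equivalence base changes \cite{BFN} to
\begin{equation}\label{eq:bc}
    \Perf(\cY_{R'},\cA)\simeq\Perf(\Cl_{R'})
\end{equation}
for every localization $R'$ of $R$, and for every $R$-algebra $R'$ if $\cY_R$ is
flat over $R$.

\emph{Step 1: fiber dimensions.} Let $H$ be a relatively ample line bundle on the
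coarse space $\bar Y$ of $\cY_R$. Suppose that the fiber over $z\in\Spec R$ has
dimension $e$. The Hilbert polynomial of $\cA$ on this fiber has degree $e$. So
the classes of the $\cA\otimes H^j$ span a subgroup of rank at least $e+1$ in
$K_0(\Perf(\cY_{R_z},\cA))$. These classes are defined over $R$, so $e+1$ is at
most the rank of the image of
\[
    K_0(\Cl_R)\to K_0(\Cl_{R_z}).
\]
If $n-c$ is even, then $K_0(\Cl_R)=\Z$. If $n-c$ is odd, it is generated by the
graded module $\Cl(K)$ and its parity shift. These two modules become isomorphic
at any $z\notin Z$, through multiplication by a vector $k\in K$ with $Q(k)$ a unit
at $z$. Hence all fibers have dimension at most one, and they are finite unless
$n-c$ is odd and $z\in Z$.

\emph{Step 2: finiteness.} The category $\Perf(\Cl_R)$ is indecomposable, so
$\cY_R$ is connected, and hence integral. By \eqref{eq:bc} at the generic point,
its function field is the center of the generic Clifford algebra. Let $\bar X$ be
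$\Spec R$ for even $n$, and the double cover branched over $\Delta$ for odd $n$.
It is normal, since $\Delta$ is reduced. We get a projective birational morphism
$\bar Y\to\bar X$, which is an isomorphism away from $Z$.

Suppose it is not an isomorphism. Then $n-c$ is odd, so $c\ge3$, and $c\ge4$ if
$n$ is odd. The locus $Z$ has codimension at least $c$, so its preimage in
$\bar Y$ has codimension at least two. Moreover
$\operatorname{Pic}(\bar X\setminus Z)=0$. For even $n$ this holds because
$\bar X$ is regular and local. For odd $n$ it holds because local complete
intersections of dimension at least four are parafactorial
\cite[XI, 3.13]{SGA2}. Since $\bar Y$ is normal, $H$ is trivial. This contradicts
ampleness on a fiber of positive dimension.

So $\bar Y=\bar X$. Therefore $\cY_R=[\Spec S/G]$, where $S$ is a regular strictly
henselian local ring with a faithful action of a finite group $G$. The ring $S$
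is finite, and hence flat, over $R$.

\emph{Step 3: ramification.} Apply \eqref{eq:bc} at a geometric point over a
height one prime of $R$, and compare the ranks of $K_0$. The stabilizers of $\cY$
over this point are cyclic. So the rank on the left is the sum of their orders,
taken over the points of the fiber of $\bar X$. The rank on the right is $1$ or
$2$, according as the rank of $Q$ at the point is even or odd. By Lemma
\ref{lem:reg}(i), the corank there is at most one.

For even $n$, this forces the stabilizers to have order two along $\Delta$ and to
be trivial elsewhere. For odd $n$, it forces them all to be trivial. In both
cases $S/R$ has ramification index two at every height one prime over $\Delta$,
and is unramified at the other height one primes.

\emph{Step 4: reflections.} By Abhyankar's lemma, the normalization of $S$ in the
Galois closure of $S/R$ is unramified over $S$ in codimension one. By purity it
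equals $S$. So $S/R$ is Galois, say with group $W$, and we may linearize the
action. Since $S^W=R$ is regular, $W$ is generated by reflections, and by Step 3
these have order two.

Two distinct reflections lie in the inertia group of a prime of height two. By
Lemma \ref{lem:reg}(ii), $\Delta$ has normal crossings at the image of this
prime. So the inertia group is abelian, by Abhyankar's lemma again. Thus all the
reflections commute, and $W=\Z_2^k$ acts by changing the signs of coordinates
$y_1,\dots,y_k$. The elements $y_i^2$ are part of a regular system of parameters
of $R$, and $\Delta$ is the zero locus of their product.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Transverse forms}

Suppose that $Q$ is transverse to the corank stratification, as the universal
form is. Then the entries of $Q|_K$ are part of a coordinate system, and $I$ is
the ideal of a smooth substack of codimension $r=c(c+1)/2$. We get $m=1$ and
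$e_i=2$, so that
\[
    \ell=c(c+1)-c=c^2 .
\]
The entries of $Q'|_{K'}$ are the coordinates $x_i'$, so $Q'$ is again
transverse. Thus $Y$ is obtained by blowing up the strata in order of decreasing
corank, taking a square root of the exceptional divisor each time. The stratum of
corank $c$ contributes $c^2-1$ components. The equivalence \eqref{eq:cr} is the
case $c=1$ of this count.

\subsection{Diagonal quadric families}\label{sec:diag}

For a subgroup $H\subset\Z_2^n$ acting on the $x_i$ by signs, put
\[
    \mathscr M_H=\MF\Bigl([\A^n_x/H]\times\A^n_a,\ \sum a_ix_i^2\Bigr),
    \qquad |x_i|=1,\quad |a_i|=0 .
\]
Let $G=\Z_2^n$ for odd $n$, and let $G$ be the kernel of the product character
for even $n$. In \cite[\S4.3]{Cr} it is shown that
$\mathscr M_G\simeq D^b([\A^n_y/G])$, where $y_i^2=a_i$. It is conjectured there
that $\mathscr M_G\simeq\mathscr M_{\Z_2}$, for the diagonal subgroup $\Z_2$. The
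two groups coincide when $n\le2$.

\begin{proposition}
For $n\ge3$, the categories $\mathscr M_G$ and $\mathscr M_{\Z_2}$ are not
equivalent. For all $n$ there is a Brauer class $\alpha$, pulled back from $BG$,
such that
\[
    \mathscr M_{\Z_2}\simeq D^b([\A^n_y/G],\alpha).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:plain} over $\A^n_a\times BH$, we have
$\mathscr M_H\simeq D^b(\Cl\rtimes H)$, where
\[
    \Cl=\C\langle v_1,\dots,v_n\rangle/(v_iv_j+v_jv_i:i\ne j).
\]
The algebra $\Cl\rtimes H$ is noetherian of finite global dimension, and is
non-negatively graded with degree zero part $\C H$. So
$K_0(\mathscr M_H)=\Z^{|H|}$ by \cite[\S6, Theorem 7]{Qu}. Since $|G|\ge8$ for
$n\ge3$, the first claim follows.

For the second, apply Theorem \ref{thm:nc}(a) over $\A^n_a\times B\Z_2$. It
identifies $\mathscr M_{\Z_2}$ with the derived category of $\Z_2$-graded modules
over a non-degenerate Clifford algebra on $[\A^n_y/\Z_2^n]$. This algebra is
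pulled back from $B\Z_2^n$. Its graded modules are the same as modules over its
even part. The even part is Azumaya over $[\A^n_y/\Z_2^n]$ for odd $n$, and over
the double cover defined by the product character for even $n$. In both cases
this stack is $[\A^n_y/G]$.
\end{proof}

So the conjectured equivalence fails exactly by the omission of $\alpha$.

\subsection{Intersections of quadrics}\label{sec:int}

Let $Z\subset\P^{N-1}$ be a smooth complete intersection of quadrics
$Q_1,\dots,Q_k$. Take $X=\P(2,\dots,2)$, with coordinates $p_1,\dots,p_k$, and
\[
    V=\O(-1)^{\oplus N},\qquad Q=\sum p_jQ_j .
\]
The Jacobian criterion for $Z$ says precisely that $Q$ is regular. The stack $X$
is a $\Z_2$-gerbe over $\P^{k-1}$, and $\Cl$-modules on it are equivalent to
modules over the even Clifford algebra $\Cl_0$ on $\P^{k-1}$. By functoriality,
the blow-ups in Theorem \ref{thm:main} are pulled back from blow-ups of
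$\P^{k-1}$. Passing to even parts at every stage gives the following.

\begin{corollary}
The category $D^b(\P^{k-1},\Cl_0)$ is a semi-orthogonal component of a twisted
derived category of a proper orbifold of dimension $k-1$. The orbifold is
birational to the discriminant double cover if $N$ is even, and to $\P^{k-1}$ if
$N$ is odd. The other components are twisted derived categories of smooth proper
Deligne--Mumford stacks of dimension at most $k-3$.
\end{corollary}

When $N=2k$, the variety $Z$ is Calabi--Yau of dimension $k-1$, and
$D^b(\P^{k-1},\Cl_0)\simeq D^b(Z)$ by \cite{K1}. So $D^b(Z)$ embeds into a twisted
orbifold resolution of the double cover. This holds for every $k$ and every
smooth $Z$, whatever coranks occur in the linear system.

\end{document}
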